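\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{ques}[prop]{Question}

\def\ra{\rightarrow}
\def\cA{{\mathcal A}}\def\cB{{\mathcal B}}\def\cC{{\mathcal C}}
\def\cD{{\mathcal D}}\def\cF{{\mathcal F}}\def\cH{{\mathcal H}}
\def\cJ{{\mathcal J}}\def\cM{{\mathcal M}}\def\cN{{\mathcal N}}
\def\cO{{\mathcal O}}\def\cR{{\mathcal R}}\def\cS{{\mathcal S}}
\def\cT{{\mathcal T}}\def\cV{{\mathcal V}}\def\cX{{\mathcal X}}
\def\bA{{\mathbb A}}\def\bE{{\mathbb E}}\def\bF{{\mathbb F}}
\def\bG{{\mathbb G}}\def\bP{{\mathbb P}}\def\bT{{\mathbb T}}
\def\bZ{{\mathbb Z}}
\def\fa{{\mathfrak a}}\def\fb{{\mathfrak b}}\def\fm{{\mathfrak m}}
\def\fn{{\mathfrak n}}\def\fS{{\mathfrak S}}
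\def\oF{{\overline{\mathbb F}_q}}
\def\Cl{\mathrm{Cl}}\def\Hom{\mathrm{Hom}}\def\Ext{\mathrm{Ext}}
\def\Pic{\mathrm{Pic}}\def\Nrd{\mathrm{Nrd}}\def\Nm{\mathrm{Nm}}
\def\Quot{\mathrm{Quot}}\def\Sec{\mathrm{Sec}}\def\vol{\mathrm{vol}}

\title[Small sections of quartic del Pezzo fibrations]
{Small sections of quartic del Pezzo fibrations over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $\pi:\cX\ra\bP^1$ be a fibration in quartic del Pezzo surfaces. Over an algebraically closed field, the Tsen--Lang argument produces a section whose height is linear in that of the fibration. Over a finite field, this section may only be defined over a large extension. Hassett and Tschinkel \cite{HT14} proposed finding sections over the ground field inside the fibers of the Abel--Jacobi map, and described these fibers for fibrations of height at most twelve. The relevant arithmetic results are the following:
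\begin{itemize}
\item For quadrics there are bounds for the smallest point, going back to Cassels \cite{Cassels}, and effective weak approximation for quadric surfaces over function fields \cite{HT12}.
\item A quartic del Pezzo surface over a global function field of odd characteristic has a rational point if its Brauer--Manin set is nonempty. This is a theorem of Tian \cite[Theorem 1.5]{Tian}; it gives no bound on the height.
\item Once there is a rational point, weak approximation is governed by the Brauer group; see Salberger--Skorobogatov \cite{SS}.
\item Over large finite fields, sections of height tending to infinity have been counted, in suitable cones, for split surfaces \cite{DLTT} and for certain blow-ups of quadrics \cite{Tanimoto}.
\end{itemize}

We prove the analogue of Cassels' theorem, together with effective weak approximation, over every finite field of odd characteristic.

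\begin{theo}\label{theo:main}
There is an absolute constant $c$ with the following property. Let $q$ be odd and $K=\bF_q(t)$. Let $X\subset\bP^4_K$ be a smooth intersection of two quadrics whose coefficients are polynomials of degree at most $h$, where $h\ge1$. Assume that no line of $X$ is defined over $\oF(t)$.
\begin{enumerate}
\item If $X(K)\neq\emptyset$, then $X$ has a $K$-point whose coordinates are polynomials of degree at most $ch$.
\item For every $x_*\in X(K)$ and every effective divisor $\fa$ on $\bP^1$, there is a point $x\in X(K)$ with $x\equiv x_*\pmod{\fa}$ whose coordinates have degree at most $c(h+\deg\fa)$.
\end{enumerate}
\end{theo}

In terms of exponential heights, (1) is a polynomial search bound. By Tian's theorem it applies whenever the Brauer--Manin set is nonempty. Nothing is assumed about the bad fibers or the Brauer group. The hypothesis on lines holds, in particular, if $X$ is minimal over $\oF(t)$.

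Recall from \cite{HT14} that $h(\cX)=\deg c_1(\omega_\pi)^3$, and that $\pi$ has \emph{square-free discriminant} if $\cX$ is smooth and its fibers are intersections of two quadrics with at most one node.

\begin{coro}\label{coro:main}
There is an absolute constant $c'$ such that every quartic del Pezzo fibration $\pi:\cX\ra\bP^1$ over a finite field of odd characteristic, with square-free discriminant and geometric monodromy $W(D_5)$, has a section $\sigma$ over the ground field with
$$\deg\sigma^*\omega_\pi^{-1}\le c'\,h(\cX).$$
\end{coro}

Our substitute for a fiber of the Abel--Jacobi map is a variety $\cT_d$ of integral points of degree $d$ on a torsor over $X$. We count its points. Given a base point $x_0\in X(K)$, a projective bundle over $X$ is isomorphic in codimension one to a family of Weil restrictions of conics (Sections~\ref{sect:clifford} and~\ref{sect:torsor}). The count thus reduces to counting sections of ruled surfaces, in a range just beyond the reach of Riemann--Roch (Sections~\ref{sect:ruled}--\ref{sect:count}).

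This requires a small point $x_0$, which is what we are looking for. However, the count over the fields where a Tsen--Lang point is defined yields a geometrically irreducible family of small points. So the count holds over $\bF_{q^r}$ for \emph{all} large $r$. This determines the large Frobenius eigenvalues, and we may then put $r=1$ (Section~\ref{sect:descent}).

Several ingredients are borrowed. The Clifford modules come from \cite{Kuz,ABB}; they are a twisted form of the parabolic bundles of \cite{Casagrande}. Lieblich \cite{Lieblich} used irreducible moduli of twisted sheaves together with Lang--Weil estimates. Section~\ref{sect:ruled} combines the ampleness of Picard bundles \cite{FL} with the method of Hooley and Katz \cite{Hooley}, in the spirit of \cite{ST}. The deduction of (2) from (1) is an effective variant of an idea in \cite{SS}. We make no attempt to optimize the constants, which are very large.

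\section{Basic properties of Clifford modules}\label{sect:clifford}

In this section $K$ is any field of characteristic different from two, and all constructions make sense in families. Throughout the paper, $k=10^6$.

Let $X=\{Q_0=Q_1=0\}$ be smooth, with hyperplane class $H=-K_X$, and put $Q_\lambda=\lambda_0Q_0+\lambda_1Q_1$. The discriminant $\Delta$ of the pencil has five simple roots, and no point of $X$ is a vertex of any $Q_\lambda$. We assume $Q_0$ nondegenerate, write $\lambda=\lambda_0/\lambda_1$, and set $F=K[\lambda]/(\Delta)=K[\theta]$. The rulings of $Q_\theta$ define a quadratic \'etale algebra $\tilde F=F(\sqrt\epsilon)$. Its ten geometric points are the conic classes $C_i,C_i'$, where $C_i+C_i'=H$. If $\tilde F=F\times F$, we may take $\{C_1,\dots,C_5\}$ to be Galois-stable. The unique line having the same intersection number with all the $C_i$ is then defined over $K$.

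Let $\Cl$ be the Clifford algebra of $Q_\lambda$ over $K[\lambda_0,\lambda_1]$, with vectors in degree one and $\lambda_0,\lambda_1$ in degree two. It has a central element $\varpi$ of degree five whose square is a nonzero multiple of $\Delta$. We work with graded left modules modulo those of finite length, that is, with coherent modules over the even Clifford algebra on $\bP^1$. This algebra is a hereditary order. We write $E(i)$ for the shift, so $E(2)=E\otimes\cO_{\bP^1}(1)$. The coefficient of the top exterior power gives a perfect trace pairing of degree five, so Serre duality reads
\begin{equation}\label{eq:serre}
\Ext^1(E,E')\simeq\Hom(E',E(1))^\vee .
\end{equation}

For $x\in X$ we have $x^2=0$ in $\Cl$; put $E_x=\Cl/\Cl\,x$. Modulo $(\lambda_0,\lambda_1)$, multiplication by $x$ is the Koszul differential. Hence $E_x$ is free over $K[\lambda_0,\lambda_1]$, its graded pieces have dimensions $1,4,8,12,\dots$, and
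\begin{equation}\label{eq:res}
0\ra E_x(-1)\ra\Cl\ra E_x\ra0
\end{equation}
is exact. It also follows that $\Hom(E_{x'},E_x(i))=\{u\in(E_x)_i:x'u=0\}$.

If $y$ is a local isotropic vector on $\bP^1$ with $xy+yx$ invertible, then $u\mapsto ux$ is a local isomorphism $E_x\ra E_y(1)$. So all the $E_x(i)$ are locally isomorphic. Fix $x_0\in X(K)$, and put $E_0=E_{x_0}$ and
$$\cA=\mathcal{E}nd(E_0),\qquad \cF_i=\mathcal{H}om(E_0,E_x(i)).$$
Then $\cF_i$ is a locally free right $\cA$-module of rank one on $\bP^1\times X$.

Splitting off a hyperbolic plane shows that $E_0$ is a local projective generator and that $\cA$ is the even Clifford algebra of $x_0^\perp/x_0$ (cf.~\cite{ABB}). Thus $\cA$ is a quaternion Azumaya algebra away from $\Delta$. At a root of $\Delta$ it is, \'etale locally, the algebra of matrices that are triangular modulo $\lambda-\theta$. There its radical is generated by $\varpi$, with quotient $\tilde F$. In particular, \emph{if $X$ has no line over $K$, the generic fiber of $\cA$ is a division algebra}.

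\begin{prop}\label{prop:H}
For $i\ge2$ we have $\Ext^1(E_0,E_x(i))=0$. The spaces $\Hom(E_0,E_x(i))$ form a vector bundle $\cH_i$ on $X$ of rank $2i-1$, with $c_1(\cH_i)=(i-1)H$. The reduced norm is a quadratic map
$$\Nrd:\cH_i\ra\cO_X(H)\otimes\Gamma(\cO_{\bP^1}(i)).$$
The module $E_x$ determines $x$, also in families, and $T_xX\simeq\Ext^1(E_x,E_x)$.
\end{prop}

\begin{proof}
The vanishing follows from \eqref{eq:serre}, and also holds for $i=1$ if $x\ne x_0$. The norm form of $\cA$ has discriminant $\Delta^2$, so $\deg\cA=-5$ and $\chi(\cF_0)=-1$. By \eqref{eq:res} there are exact sequences $0\ra\cF_i\ra E_x(i)\ra\cF_{i+1}\ra0$ of sheaves on $\bP^1$. Hence $\chi(\cF_i)=2i-1$.

As $x$ varies, the first term of \eqref{eq:res} is twisted by $-H$. By induction, $c_1((E_x)_i)=(2i-1)H$ for $i\ge1$. Away from $x_0$, the bundle $\cH_1$ is trivialized by the element $x_0$. This gives $c_1(\cH_i)=(i-1)H$. The reduced norm takes values in a square root of $\det\cF_i\otimes\det\cA^{-1}$. That bundle has degree $2i$ on $\bP^1$ and class $c_1(\cH_{i+2})-c_1(\cH_i)=2H$ on $X$.

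Finally, $x$ spans the kernel of $K^5\otimes(E_x)_0\ra(E_x)_1$. So the Kodaira--Spencer map is injective, and its target has dimension $1-\chi(\cF_0)=2$.
\end{proof}

Write $\cH=\cH_k$, and let $W=\bP(\cH)$ be the variety of lines in $\cH$. It has dimension $2k$. For $\varphi\in\cH$ put $f=\Nrd\,\varphi$. This defines a rational map $W\dashrightarrow\bP^k$ by sections of $\cM=H+2\zeta$, where $\zeta=c_1(\cO_W(1))$.

Let $P^\circ\subset\bP^k$ consist of the forms with at most simple zeros at the roots of $\Delta$. Let $U\subset W$ be the locus where $f\in P^\circ$ and $\varphi$ is nonzero modulo the radical of $\cA$ at every geometric point of $\bP^1$.

The right ideals of $\cA$ with locally free quotient of rank two are parametrized by a standard conic bundle $Y\ra\bP^1$ with discriminant $\Delta$ \cite{AM}. The nodes of its fibers correspond to the radicals. Let $\cR\ra P^\circ$ parametrize pairs $(f,z)$, where $z$ is a section of the smooth locus of $Y\ra\bP^1$ over the scheme $\{f=0\}$. It is smooth of relative dimension $k$, and proper over the forms that are separable and prime to $\Delta$.

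\begin{prop}\label{prop:link}
\begin{enumerate}
\item $W\setminus U$ has codimension at least two in every fiber of $W\ra X$.
\item There is an open immersion $U\subset\cR$ over $P^\circ$ whose complement has codimension at least two. On $\cR$ we have
\begin{equation}\label{eq:canonical}
H=-2K_{\cR/P^\circ}+3\cM .
\end{equation}
\item If $X$ has no line over $K$, then $\cR(K)=U(K)$.
\end{enumerate}
\end{prop}

\begin{proof}
By Proposition~\ref{prop:H}, sections of $\cF_k$ separate one-jets on $\bP^1$. Part (1) now follows from the matrix description of $\cA$. We also see that a general $\varphi$ in any fiber has $f$ separable and prime to $\Delta$.

For $(x,\varphi)\in U$ consider the right ideal $I=f\varphi^{-1}\cF_k\subset\cA$, which is locally $\bar\varphi\cA$. Computing with matrices, $\cA/I$ is locally free of rank two over $\{f=0\}$, and $I$ is nowhere the radical. This defines $U\ra\cR$. It is a monomorphism, because $I$ determines $\varphi:\cA\ra\cF_k$ and hence $x$. Both varieties are smooth of dimension $2k$, so it is an open immersion.

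Over $\bar K$ the variety $U$ has only constant units and has Picard rank seven. Each divisor in $\cR\setminus U$ therefore adds one to the Picard rank of $\cR$. The generic fiber of $\cR\ra P^\circ$ is the Weil restriction of a conic over a field, and has Picard rank one. The fibers over codimension-one points are irreducible, except over the five hyperplanes $f(\theta)=0$, where they have two components. So $\cR$ has Picard rank at most $1+1+5$, and there is no such divisor. Since $-K_W=kH+(2k-1)\zeta$, we get $K_{\cR/P^\circ}=H+3\zeta$, which is \eqref{eq:canonical}.

A point of $\cR(K)$, with ideal $I$, is the special point of a $K[[s]]$-point whose generic point lies in $U$. The image in $X$ specializes to some $x\in X(K)$. By semicontinuity there is a nonzero map $\cF_{k,x}\ra I\otimes\cO_{\bP^1}(k)$. It is injective because $\cA$ is generically a division algebra, and then bijective because the Euler characteristics agree. This proves (3).
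\end{proof}

\section{Torsors and heights}\label{sect:torsor}

\subsection*{The torsor}
A \emph{Hermitian model} of $X$ is an $F$-linear map $M$ from $F^5$ onto the Hermitian $2\times2$ matrices over $\tilde F$, such that $\det M$ is a unit multiple of $Q_\theta$. Put
$$\cT=\{(x,\xi)\in(\bA^5\setminus0)\times R_{\tilde F/K}\bA^2:\ Q_0(x)=Q_1(x)=0,\ M(x)=\xi\,{}^t\bar\xi\,\}.$$
This is a torsor over $X$ under the six-dimensional torus
$$\bT=\{(a,b)\in\bG_m\times R_{\tilde F/K}\bG_m: a=b\bar b\}.$$
The character group of $\bT$ is the finite-index subgroup of $\Pic(X_{\bar K})$ generated by the conic classes.

Modulo $\varpi$, the sheaf of Clifford algebras is the Clifford algebra of the rank-four form $\det$, up to scaling. There $x$ acts on the half-spin representations by $M(x)$ and its adjugate. So $\cC=\cF_k/\varpi$ is a line bundle on $X_{\tilde F}$, equal to the dual of the line spanned by $\xi$ tensored with a constant rank-one $\tilde F$-module $\Lambda$. We also regard $\cC$ as a rank-ten quotient of $\cH$.

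A point $(x,\xi,\varphi)$ of $\tilde W=\cT\times_X\cH$ thus determines a binary form $f$ and an element $\beta\in\Lambda$. For a suitable trivialization of the norm of $\Lambda$, we obtain a morphism
$$\tilde W\ra\cB:=\{(f,\beta):f(\theta)=\Nm_{\tilde F/F}\,\beta\}.$$
Write $f=f_\beta+\Delta f_1$ with $\deg_\lambda f_\beta\le4$. The coordinates $(\beta,f_1)$ identify $\cB$ with $\bA^{k+6}$. The fibers over $\cB$ are preserved by the action
$$s\cdot(x,\xi,\varphi)=(s^2x,s\xi,s^{-1}\varphi),\qquad s\in\bG_m.$$

Let $\cR'$ parametrize the $(f,\beta,z)$ with $(f,z)\in\cR$ that satisfy the following condition at each common root of $f$ and $\Delta$: exactly one component of $\beta$ vanishes, and $z$ lies on the corresponding component of the singular conic. Then $\cR'$ is smooth over $\cB$ and is a $\bT$-torsor over $\cR$. Its restriction to $U$ is $\tilde U/\bG_m$, where $\tilde U\subset\tilde W$ is the preimage of $U$.

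The vector $x$ trivializes $\omega_X$ and $\det\cH$. This gives volume forms on $\cT$ and on the fibers of $\tilde W\ra\cT$, of weights $2$ and $-1$ under $\bG_m$. Divide their product by the standard form on $\cB$. The result is a relative volume form of weight one on $\tilde U\ra\cB$. It identifies $\tilde U$ with an open subset of
$$\tilde\cR:=\text{the complement of the zero section in }\omega_{\cR'/\cB},$$
equipped with its tautological relative volume form. The complement of $\tilde U$ has codimension at least two. All volumes below refer to these forms, with $\vol(\cO_v)=1$.

\subsection*{Conventions on heights}
From now on $K=\bF_q(t)$. Heights are logarithmic to base $q$, and $q_v=q^{\deg v}$. \emph{The letter $A$ and the symbols $O(h)$, $O(h_v)$, $O(d)$ involve only absolute constants.} The value of $A$ may increase from line to line.

The quadruples $(Q_0,Q_1,\epsilon,M)$ are parametrized by an affine scheme $\cS$ of finite type over $\bZ[1/2]$. Adding a nonzero vector $x_0$ on the cone gives a scheme $\cS'$. Every variety, bundle and morphism we construct from $X$ is pulled back from one of finitely many such objects over $\cS'$.

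Take a point of $\cS(K)$ of height at most $h$. Let $S$ consist of $\infty$ and the places where this point is not integral. Let $x_0$ be a primitive polynomial vector of degree at most $h$. Everything above is then defined over the ring $\cO_S$ of $S$-integers, and \emph{$S$ does not depend on $x_0$}. For $v\in S$ let $h_v\ge1$ bound the pole orders of these data, with $\sum h_v\deg v=O(h)$.

We call a $\bar K_v$-point of one of our schemes \emph{bounded} if, in some chart of a fixed finite affine cover, its coordinates have poles of order $O(h_v)$. We use the following standard facts (cf.~\cite[Chapter 2]{BG}).
\begin{itemize}
\item Boundedness is preserved by morphisms and by lifting along proper morphisms. At a bounded point, Hensel's lemma for a smooth morphism applies on a ball of radius $q_v^{-O(h_v)}$.
\item Let $\cV$ be one of our bundles on a projective variety $Z$, and let $z\in Z(K)$. Bounded lattices at $S$ extend $z^*\cV$ to a bundle $\cV_z$ on $\bP^1$. Bundle maps extend with poles of total degree $O(h)$. Thus the height machine holds with errors $O(h)$.
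\item Consider a soluble conic of height $O(h)$ over an extension of $K$ of bounded degree, generated by an element of height $O(h)$. It has a parametrization of height $O(h)$. Indeed, modifying $O(h)$ fibers gives a ruled surface over a curve of genus $O(h)$, and Riemann--Roch provides a section of height $O(h)$.
\end{itemize}

\begin{lemm}\label{lemm:model}
If $X$ has coefficients of degree at most $h$ and $x_*\in X(K)$, there is a Hermitian model of height $O(h)$ for which $x_*$ lifts to $\cT(K)$.
\end{lemm}

\begin{proof}
Replacing $Q_0$ by $Q_0+aQ_1$ with $\deg a\le1$, we may assume that $Q_0$ is nondegenerate. The base of the cone $Q_\theta$ is the Weil restriction of a conic over $\tilde F$, which is soluble because of $x_*$. Parametrizing the conic gives a Hermitian model $M_0$ of height $O(h)$.

Take $x_*$ primitive and write $M_0(x_*)=u\,\xi\,{}^t\bar\xi$ with $u\in F^\times$. Outside a set of places of total degree $O(h)$ this matrix is primitive, so the divisor of $u$ is a norm there. Hence $\mathrm{div}\,u=\Nm\,\fb+\fb'$, with $\fb'$ reduced of degree $O(h)$. On a factor of $F$ that splits in $\tilde F$, the element $u$ is a norm. On any other factor $\deg\fb=O(h)$, so $\fb$ is equivalent to a difference of effective divisors of degree $O(h)$. Rescaling $\xi$, we may therefore assume that $u$ has height $O(h)$. Take $M=u^{-1}M_0$.
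\end{proof}

Assume that $\cT(K)\ne\emptyset$. For each $v\in S$, translating by $\bT(K_v)$ gives a bounded point $y_v\in\cT(K_v)$. Choose a coordinate $\xi_i$ with valuation $O(h_v)$ at $y_v$. Let $B_v\subset\cT(K_v)$ be the set of $y$ for which $s=\xi_i(y)/\xi_i(y_v)$ is a unit and $s^{-1}\cdot y\equiv y_v\pmod{v^{Ah_v}}$. We make these choices once, without reference to $x_0$.

The set $B_v$ is stable under $\cO_v^\times$. By Hensel's lemma,
\begin{equation}\label{eq:ball}
\vol(B_v)=(1-q_v^{-1})\,q_v^{n_v},\qquad n_v=O(h_v),
\end{equation}
and the same $n_v$ works after any extension of constants.

\begin{defi}
For even $d$, let $\cT_d$ be the set of $y\in\cT(\cO_S)$ such that $y\in B_v$ for finite $v\in S$ and $t^{-d/2}\cdot y\in B_\infty$. We regard $\cT_d$ as an $\bF_q$-variety.
\end{defi}

The image in $X$ of a point of $\cT_d$ has height $d+O(h)$.

\begin{lemm}\label{lemm:betti}
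For $d\ge h$ we have $\#\cT_d(\bF_{q^r})=\sum\pm\alpha_i^r$ for all $r\ge 1$, with at most $A^d$ terms.
\end{lemm}

\begin{proof}
The coordinates of $y$ have $O(d)$ coefficients. Adjoin the inverses of the units $s$ modulo $v$. Adjoin also a vector $a$ with $\sum a_ix_i=1$, whose poles are bounded by a fixed, sufficiently positive divisor of degree $O(d)$ supported on $S$. By Riemann--Roch, the possible $a$ form an affine space of dimension independent of $y$.

We obtain a closed subset of $\bA^{O(d)}$ defined by equations of degree at most two. By Wan and Zhang \cite[\S1.1]{WZ}, a closed subset of $\bA^n$ defined by equations of degree at most $e$ has total compactly supported Betti number less than $3(24e+12)^n$. Apply the trace formula.
\end{proof}

\section{Sections of ruled surfaces}\label{sect:ruled}

Let $C$ be a smooth projective geometrically connected curve of genus $g\ge100k$ over $\bF_q$, with Jacobian $J$ and a separable map $\nu:C\ra\bP^1$ of degree $k$. Let $V$ be a bundle of rank two on $C$. For an invertible subsheaf $L\subset V$ put $\delta(L)=\deg V-2\deg L$, and let $s(V)$ be the minimum of $\delta(L)$ over $\oF$. A subbundle $L$ is a section of $\bP(V)$. Its normal bundle $N_L=L^{-1}\otimes V/L$ has degree $\delta(L)$. In this section, implied constants depend only on $g$ and the characteristic.

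\begin{lemm}\label{lemm:obstructed}
Suppose that $s=s(V)\ge0$. Consider an irreducible $D$-dimensional family of line subbundles with $\delta(L)=\delta$ and $h^1(N_L)=r'>0$. Then
$$D+r'\le g-s/3+k,\qquad D\le\delta/2-s/6+k.$$
\end{lemm}

\begin{proof}
We have $s\le\delta\le2g-2$. Write $\nu_*(V\otimes L^{-1})=\bigoplus_{i=1}^{2k}\cO(a_i)$. The definition of $s$, applied to $V$ and to $V^\vee\otimes\omega_C$, gives
$$-\alpha'-1\le a_i+1\le\alpha+1,\qquad \alpha=\frac{\delta-s}{2k},\quad\alpha'=\frac{4g-4-\delta-s}{2k}.$$
Also $\sum(a_i+1)=k(\alpha-\alpha')$. Bounding $\max(u,0)$ by its chord on this interval, we find $h^0(V\otimes L^{-1})\le(\delta-s)/2+k$.

Put $r=h^0(N_L)=r'+\delta+1-g$, so that $D\le r$. If $r=0$, both claims are clear. Otherwise the Petri map of $N_L$ has rank at least $r+r'-1$, since it kills no nonzero decomposable tensor. So the class of $L$ moves in dimension at most $g-r-r'+1$. Hence
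$$D+r'\le g-r+(\delta-s)/2+k,\qquad D+r'\le2r-\delta+g-1.$$
Twice the first inequality plus the second gives the first claim. The second claim follows from $2D\le D+r=D+r'+\delta+1-g$.
\end{proof}

\begin{prop}\label{prop:ruled}
Suppose that $s(V)\ge0.95g$, that $1.95g\le\delta\le2g$, and that $\delta\equiv\deg V\pmod2$. Let $\fa$ be an effective divisor on $C$ of degree at most $g/100$, and let $\ell\in\bP(V)(\cO_\fa)$. Let $\Sec_\delta(\ell)$ parametrize the subbundles with $\delta(L)=\delta$ and $L|_\fa=\ell$.
\begin{enumerate}
\item $\dim\Sec_\delta(\ell)\le\delta+1-g-\deg\fa$.
\item The locus where $H^1(N_L(-\fa))\ne0$ has dimension at most $0.71g$.
\item We have
$$\#\Sec_\delta(\ell)(\bF_q)=\frac{\#J(\bF_q)\,q^{\delta+2-2g}}{(q-1)\,\zeta_C(2)\,\#\bP^1(\cO_\fa)}\left(1+O(q^{-g/25})\right).$$
\end{enumerate}
\end{prop}

\begin{proof}
First let $V'$ be any bundle with $s(V')\ge0.9g$. Let $Z=\Quot_{\delta'}(V')$ be the projective scheme of all invertible subsheaves with $\delta(L)=\delta'$, and put $e=\delta'+1-g$. Write $L=\bar L(-\fb)$ with $\bar L$ saturated. By Lemma~\ref{lemm:obstructed},
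\begin{equation}\label{eq:dim}
\dim Z\le\max(e,\ \delta'/2-0.14g).
\end{equation}
The obstruction space at $L$ is dual to $H^0(\omega_C\otimes N_{\bar L}^{-1}(-\fb))$. A nonzero section of $\omega_C\otimes N_{\bar L}^{-1}$ vanishes on only finitely many $\fb$. So, by the same lemma, the obstructed locus has dimension $\sigma\le0.71g-1$.

Suppose that $1.8g\le\delta'\le2g$, so that $\dim Z\le e$. Fix an effective divisor $\mathfrak c$ of degree $2g$. The subsheaves of $V'(\mathfrak c)$ of the same degree as $L$ form a projective bundle $P$ of dimension $e+4g$ over a component of $\Pic(C)$. The scheme $Z\subset P$ is the zero locus of the tautological map $L\ra V'(\mathfrak c)|_{\mathfrak c}$. Over $\oF$ it is therefore cut out in $4g$ steps, each by a section of a line bundle $(L|_p)^{-1}$ with $p\in C$.

These line bundles are ample on $P$. To see this, embed $V'(\mathfrak c)$ in $L_0\oplus L_0$ with $L_0$ of large degree. This embeds $P$ in the projectivization of a sum of two Picard bundles. Their duals are ample, because $p+\mathrm{Sym}^{n-1}C$ is ample on $\mathrm{Sym}^nC$ \cite{FL}.

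By ampleness and the dimension bound, each step is a local complete intersection of the expected dimension, and its complement in the previous step is affine. The shifted constant sheaf on a local complete intersection is perverse. Artin vanishing then gives $H^i(P)\simeq H^i(Z)$ for $i<e$.

The natural map from the shifted constant sheaf on $Z$ to its Verdier dual has kernel and cokernel supported in dimension $\sigma$. So Poincar\'e duality holds for $H^i(Z)$ when $i>e+\sigma+1$, and in this range $H^i(Z)\simeq H^{i+8g}(P)(4g)$. The Betti numbers are bounded in terms of $g$, because $Z$ varies in a bounded family. Deligne's bound on weights now gives
\begin{equation}\label{eq:quot}
\#Z(\bF_q)=\frac{\#J(\bF_q)\,q^{\delta'+2-2g}}{q-1}+O(q^{e-g/25}).
\end{equation}

Let $V_\ell\subset V$ be the preimage of $\ell$. A point of $\Sec_\delta(\ell)$ is a subbundle of $V_\ell$ with normal bundle $N_L(-\fa)$. Hence \eqref{eq:dim} and Lemma~\ref{lemm:obstructed} give (1) and (2). By M\"obius inversion,
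$$\#\Sec_\delta(\ell)(\bF_q)=\sum_{\fb}\mu(\fb)\,\#\{L\subset V_\ell\cap V(-\fb):\deg V-2\deg L=\delta\}.$$
Write $\fb=\fb_1+\fb_2$, with $\fb_1$ supported on $\fa$ and $\fb_2$ prime to $\fa$. The inner set is $\Quot_{\delta'}(V')(\bF_q)$, where $V'=V_\ell\cap V(-\fb_1)$ and $\delta'=\delta-\deg(\fa+\fb_1+2\fb_2)$. Use \eqref{eq:quot} when $\deg\fb_2\le g/20$. By \eqref{eq:dim}, the remaining terms contribute a relative error $O(q^{-g/20})$. The main terms sum to the stated Euler product.
\end{proof}

We restate (3) adelically. Let $\hat P$ be the complement of the zero section in the canonical bundle of $R_{K(C)/K}\bP(V)$, with its tautological volume form. Its fiber over $L$ comes from $(\det\nu_*N_L)^{-1}$, which defines norms at all places of $K$.

A \emph{box} is a set $\Omega$ of adelic points of $\hat P$ with $L|_\fa=\ell$ and with prescribed norms, almost all equal to one. If the product of the norms is $q^n$, the rational points of $\Omega$ satisfy $\delta(L)=n+g+k-1$, and each such $L$ has $q-1$ lifts. Ordering places by degree, we have
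$$\vol(\Omega)=\frac{q^n}{\#\bP^1(\cO_\fa)}\prod_v(1-q_v^{-1})\prod_{p|v}(1+q_p^{-1})=\frac{q^{n-g}\,\#J(\bF_q)}{\zeta_C(2)\,\#\bP^1(\cO_\fa)}.$$
Let $t\Omega$ be obtained by scaling the component at $\infty$. In the range of Proposition~\ref{prop:ruled}, one of $\Omega$ and $t\Omega$ has no rational point, by parity. The other, $\Omega'$, satisfies
\begin{equation}\label{eq:box}
\#(\hat P(K)\cap\Omega')=q^{k+1}\vol(\Omega')\left(1+O(q^{-g/25})\right).
\end{equation}

\section{Structure of the bundles $\cH_x$}\label{sect:balanced}

In this section and the next we make the following assumptions. The surface $X$ has no line over $\oF(t)$, the data including $x_0$ have height at most $h$, and $d\ge Ah$ is even. Put $\gamma=d/2k$, and fix an even integer $m$ within $2$ of $1.04\gamma$. Set
$$n_0=d/2+(k-\tfrac12)m.$$
\emph{Constants implied by $\ll$ and by $O(q^{\ast})$ may depend on $d$ and on the characteristic, but not on $q$ or $x_0$.} All constructible sets that occur have complexity bounded in terms of $d$. Such a set of dimension $D$ therefore has $\ll q^D$ points.

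In particular, let $Z$ be a flag bundle of $\cH$. The number of $z\in Z(K)$ of height $O(d)$ with $h^0(T_{Z,z})\le D$ is $\ll q^{D+O(h)}$. Indeed, $D+O(h)$ bounds the tangent space at $z$ to the scheme of polynomial solutions of the equations of $Z$.

Let $x\in X(K)$ come from $\cT_d$ or $\cT_{d+2}$. The \emph{level} of a line subbundle $\ell\subset\cH_{i,x}$ is $m(\ell)=d-2\deg\ell$. Let $m_i$ be the least level occurring in $\cH_{i,x}$. Since $\Nrd$ does not vanish on $\ell$, Proposition~\ref{prop:H} gives
\begin{equation}\label{eq:levels}
-O(h)\le m_i\le d/(2i-1)+O(h).
\end{equation}
Split $\cH_x$ into line bundles, and let $m^+$ be the largest level of a summand. The average level is close to $\gamma$. We call $x$ \emph{balanced} if $m^+\le1.03\gamma$.

Let $\eta\subset\cH_x^\vee$ be dual to a summand of level $m^+$, and let $\cH'\subset\cH_x$ be its annihilator. Choose the lattices at $S$ so that the dual Atiyah sequence
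$$0\ra\Omega_{X,x}\ra\cD\ra\cH_x\otimes\cH_x^\vee\ra0$$
is exact on $\bP^1$. Write $\cD(\fn)$ for the preimage of a subsheaf $\fn$. At a flag in $\cH_x$, the cotangent bundle of the flag bundle is $\cD(\fn)$, where $\fn$ is the nilradical of the flag.

\begin{lemm}\label{lemm:petri}
If $x$ is not balanced, there is a line subbundle $\ell\subset\cH'$ of level at most $1.01\gamma$ such that every line subbundle of $\cD(\ell\otimes\eta)$ has degree at most $\gamma/1000$.
\end{lemm}

\begin{proof}
By \eqref{eq:serre}, $\eta$ defines a nonsplit extension
$$0\ra E_0(1)\ra G\ra E_x(k)\ra0,$$
and these extensions form a family over $Z=\bP(\cH^\vee)$. A first-order deformation $G_\varepsilon$ gives the class of $G_\varepsilon/E_0(1)$ in $\Ext^1(E_x(k),G)$. This identifies $T_Z$ with $\Ext^1(E_x(k),G)$. Indeed, the map is the identity on $\Ext^1(E_x(k),E_0(1))/\eta$ and is the Kodaira--Spencer isomorphism on $T_X$. Dually,
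$$\Omega_Z=\Hom(G,E_x(k+1)),$$
and the projection $\Omega_Z\ra\cH'\otimes\eta$ is restriction to $E_0(1)$.

For $k-5000\le i\le k$ we have $m_i\le1.006\gamma$. By \eqref{eq:levels}, some $i\le k-2$ in this range has $m_i-m_{i+1}\le\gamma/4000$. Take $\varphi':E_0(k-i)\ra E_x(k)$ of level $m_i$. The obstruction to lifting $\varphi'$ to $G$ is given by a bundle map from $\cH_i\otimes\eta$ to the constant space $\Ext^1(E_0(k-i),E_0(1))$. It vanishes, because the line $\varphi'\otimes\eta$ has degree $(m^+-m_i)/2\ge\gamma/100$. The lift $\tilde\varphi$ is unique, as $k-i\ge2$.

The pairs consisting of a point of $Z$ and a line in $\Hom(E_0(k-i),G)$ form a projective scheme. Its tautological bundle $\cO(-1)$ is pulled back from $\bP(\cH_i)$. On this scheme, composition is a bundle map $\Omega_Z\otimes\cO(-1)\ra\cH_{i+1}$. So if $\Theta$ spans a line subbundle of $\Omega_Z$ at $(x,\eta)$ and $\Theta\tilde\varphi\ne0$, then
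$$m_{i+1}\le m_i-2\deg\Theta+O(h).$$
Hence every $\Theta$ of degree greater than $\gamma/1000$ kills $\tilde\varphi$.

Let $E_0'(1)$ be the quotient of $G$ by the saturated image of $\tilde\varphi$. Since $\varphi'$ is generically an isomorphism, $E_0'$ is a torsion-free module containing $E_0$ with finite colength. Every $\Theta$ of degree greater than $\gamma/1000$ factors through $E_0'(1)$. Its restriction to $E_0(1)$ is therefore nonzero and extends to $E_0'(1)$. It thus suffices to find $\varphi\in\cH_x$ of level at most $1.01\gamma$ that does not extend to $E_0'$. Such a $\varphi$ lies in $\cH'$ by degree.

Suppose that $\varpi E_0'\subset E_0$. The extension $G$ splits after pushing out to $E_0'(1)$, so $\varpi\eta=0$. This means that $\eta$ factors through $\cH\ra\cC$. But $\xi$ trivializes $\cC_x$, up to the factor $\Lambda$, outside $S$, and has prescribed size at $S$. So all summands of $\cC_x$ have degree $d/2+O(h)$. Then $m^+=O(h)$, a contradiction.

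Hence there is a closed point $P\in\bP^1_K$ at which $\varpi E_0'\not\subset E_0$. Localize at $P$, let $\fm$ be the radical of $\cA$, and put $I'=\mathcal{H}om(E_0,E_0')$. We claim that the two-sided fractional ideal $\cA I'$ contains $\fm^{-1}$. This is clear if $P\nmid\Delta$. If $P\mid\Delta$, let $n\ge2$ be minimal with $\fm^n\cA I'\subset\cA$. By the matrix description, a two-sided ideal not contained in $\fm$ contains $\fm$. So $\cA I'\supset\fm^{1-n}$.

Take an element of $\cH_{k-5000,x}$ of least level. If $P\mid\Delta$ and its $\fm$-adic order is odd, multiply it by $\varpi$. Then divide by the largest possible power of the equation of $P$. We obtain $\psi\in\Hom(E_0,E_x(i'))$, with $i'\le k-4$, which is nonzero modulo $\fm$. By Proposition~\ref{prop:H}, the sheaf $\mathcal{H}om(E_0,E_0(k-i'))$ is generated by a basis of its global sections, which we may choose of height $O(h)$. By Gauss' lemma, for each $a$ in this basis the composite $\psi a\in\cH_x$ has level at most $1.006\gamma+O(h)$. If all the $\psi a$ extended to $E_0'$, then $\psi\cA I'$ would be integral at $P$. So would $\psi\fm^{-1}$, contrary to the choice of $\psi$.
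\end{proof}

\begin{prop}\label{prop:balanced}
\begin{enumerate}
\item The number of unbalanced $x$ is $\ll q^{d-\gamma/200}$.
\item Consider the points $w=(x,\ell_1)\in W(K)$ such that $x$ is unbalanced, $m(\ell_1)=m+O(h)$, and all summands of $T_{W,w}$ have degree at least $\gamma/200$. Their number is $\ll q^{n_0-\gamma/500}$.
\end{enumerate}
\end{prop}

\begin{proof}
Take $\ell$ from Lemma~\ref{lemm:petri}, and put $b=\deg(\ell\otimes\eta)\ge\gamma/100$.

(1) Work at the point $(x,\eta)$ of $Z=\bP(\cH^\vee)$. The bundle $\cN=\cH'\otimes\eta$ is globally generated, and $\deg T_Z=d-\deg\cN+O(h)$. Since $\cD(\ell\otimes\eta)$ has rank three,
$$h^0(\Omega_Z)\le h^0(\cD(\ell\otimes\eta))+h^0(\cN/\ell\otimes\eta)\le3\gamma/1000+\deg\cN-b+O(h).$$
Riemann--Roch gives $h^0(T_Z)\le d-0.007\gamma+O(h)$, as required.

(2) If $m^+\le m(\ell_1)$, there are $\ll q^{n_0-d+O(h)}$ choices of $\ell_1$ for each $x$, and we apply (1). Otherwise $\ell_1\subset\cH'$, and we work at this flag in the two-step flag bundle $Z$. Put $\cN=(\cH'/\ell_1)\otimes\eta$, so that $\deg T_Z=n_0-\deg\cN+O(h)$. Let
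$$\cJ=\cD\big((\ell_1\otimes\ell_1^\perp)\oplus(\ell\otimes\eta)\big),$$
an extension of $\ell\otimes\eta$ by $\Omega_{W,w}$. As before, $h^0(T_Z)\le n_0-b+h^0(\cJ)+O(h)$. It suffices to show that $h^0(\cJ)<b-\gamma/400$.

If not, the subsheaf $\cJ^+$ generated by global sections has degree at least $b-\gamma/400-O(h)$. The kernel of $\cJ^+\ra\ell\otimes\eta$ is then a subsheaf of $\Omega_{W,w}$ of degree greater than $-\gamma/200$, so it vanishes. Thus $\cJ^+$ is a line bundle. Its degree exceeds $(m^+-m(\ell_1))/2$, the largest degree of a summand of $\ell_1\otimes\cH_x^\vee$. So its projection to $\ell_1\otimes\ell_1^\perp$ is zero, and $\cJ^+\subset\cD(\ell\otimes\eta)$. This contradicts Lemma~\ref{lemm:petri}.
\end{proof}

\section{Counting over large finite fields}\label{sect:count}

\begin{prop}\label{prop:count}
Under the assumptions of Section~\ref{sect:balanced}, and for $q$ large in terms of $d$ and the characteristic,
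$$\frac{\#\cT_d(\bF_q)}{q^d}+\frac{\#\cT_{d+2}(\bF_q)}{q^{d+2}}=q^8\,\fS\,\left(1+O(q^{-\kappa d})\right).$$
Here $\kappa>0$ is absolute, and
$$\fS=\prod_{v\in S}\vol(B_v)\prod_{v\notin S}q_v^{-8}\,\#\cT(\bF_v).$$
\end{prop}

We shall count points of $\tilde U$ in two ways: by projecting to $\cT$, and by projecting to $\cB$.

\subsection*{A sieve}
Let $\Omega$ be a finite set with a weight $\omega\ll1$. For each place $v$ outside a finite set, suppose we are given a map from $\Omega$ to a probability space. On that space, suppose we are given a \emph{bad} subset and a function $\psi_v\ll1$, equal to $-1$ on the bad subset, with $\bE\psi_v\ll q_v^{-2}$. For $y\in\Omega$, let $b(y)$ be the total degree of the places where $y$ is bad, and put
$$\psi_\fa=\prod_{v|\fa}\psi_v,\qquad P_y(u)=\prod_v\left(1+\psi_v(y)u^{\deg v}\right).$$

\begin{lemm}\label{lemm:sieve}
Let $j\le d$ and $|N_0|\ll N$. Assume:
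\begin{itemize}
\item[(a)] $\sum_y\omega(y)\psi_\fa(y)=N_0\prod_{v|\fa}\bE\psi_v+O(Nq^{-2j})$ for all reduced $\fa$ of degree at most $j$;
\item[(b)] $\#\{y:b(y)\ge i\}\ll Nq^{-i}$ for $0\le i\le j$;
\item[(c)] apart from $\ll Nq^{-2j}$ points, which contribute zero to the sum below, $b(y)\ll1$, the function $P_y$ is holomorphic for $|u|\le q^{1/3}$, and $|P_y(u)|\ll|u|^{b(y)}$ for $1\le|u|\le q^{1/3}$.
\end{itemize}
Then $\sum_y\omega(y)P_y(1)=N_0\prod_v(1+\bE\psi_v)+O(Nq^{-j/3})$.
\end{lemm}

\begin{proof}
Removing the exceptional points preserves (a). Truncate $P_y$ after degree $j$. Cauchy's estimates on $|u|=2$ and on $|u|=q^{1/3}$ bound the error at $u=1$ by $\ll\min(1,q^{(b(y)-j)/3})$. By (b), these errors sum to $\ll Nq^{-j/3}$. Apply (a) to the $\ll q^j$ remaining divisors $\fa$, and complete the Euler product.
\end{proof}

In each application, $\Omega$ lies in a constructible set with the following property:
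\begin{quote}
$(*)$ For $i\le j$, the locus that is bad at $i$ given distinct points of $(\bP^1\setminus S)(\oF)$ has dimension at most $\log_qN-2i$.
\end{quote}
Letting the points move gives (b). Property $(*)$ also shows that $\ll Nq^{-2j}$ points are bad at infinitely many places; the others have $b(y)\ll1$. So $(*)$ implies (c) whenever $\psi_v\ll q_v^{-2}$ off the bad set. From now on $j=\lfloor m/1000\rfloor$.

\subsection*{The test function}
For $v\notin S$, call a form $f$ over $\cO_v$ \emph{good} if
\begin{itemize}
\item its reduction lies in $P^\circ$;
\item the curve $f=0$ in $\bP^1_{\cO_v}$ is regular;
\item $f(\theta)$ has valuation at most one at each place of $F$ above $v$.
\end{itemize}
Call a point of $\tilde W(\cO_v)$ good if it lies in $\tilde U(\cO_v)$ and $f$ is good. These are conditions on one-jets in $t$.

In the one-jets of $\cB$ they fail in codimension at least two. The same holds in the one-jets of each fiber of $\tilde W\ra\cT$. Indeed, by Proposition~\ref{prop:link}(1) we may assume that the reduction lies in $\tilde U$. Having a multiple root, or a root in common with $\Delta$, is one condition on the reduction. At such a root $\Nrd$ is submersive, so failure imposes a further condition on the derivative of $\varphi$.

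For $v\notin S$, let $\Phi_v(y,\varphi)$ be the indicator function of the good points, divided by the volume of the good $\varphi$ over $y$. This volume is $1+O(q_v^{-2})$.

For $v\in S$ and $y\in B_v$, consider the $\varphi$ in a bounded lattice for which $\mathrm{disc}(f)\,\mathrm{Res}(f,\Delta)$ has valuation at most $Ah_v$. This polynomial in $\varphi$ is nonzero on every fiber of the universal family. So, by the Nullstellensatz, the set has volume $q_v^{O(h_v)}$ for suitable $A$. Let $\Phi_v(y,\cdot)$ be its indicator function divided by its volume, and let $\Phi_v(y,\cdot)=0$ for $y\notin B_v$.

Every $\Phi_v$ is invariant under $\cO_v^\times$. For $v\in S$ it is constant on balls of radius $q_v^{-O(h_v)}$, and by Hensel's lemma so is its integral along the fibers over $\cB$.

For $d'\in\{d,d+2\}$ put
$$\Phi^{d'}(y,\varphi)=q^{-d'/2-(k-1/2)m}\,\Phi_\infty\big(t^{-d'/2}\cdot y,\ t^{(d'-m)/2}\varphi\big)\prod_{v\ne\infty}\Phi_v(y,\varphi).$$
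Each $\Phi^{d'}$ has adelic integral $\fS=q^{O(h)}$, and its values at rational points are $\ll q^{O(h)-n_0}$. Up to a factor $q^{-1}$, the second function is the translate of the first by $t\in\bG_m(K_\infty)$. Let $\Sigma$ be the sum of $\Phi^d+\Phi^{d+2}$ over $\tilde W(K)$.

\subsection*{The fibers over $\cB$}
Let $(f,\beta)\in\cB(\cO_S)$ lie, at each place of $S$, under the support of the test function. Suppose that $f$ is good at all $v\notin S$. It has height $m+O(h)$, and its discriminant vanishes to total order $O(h)$ at $S$. Two complementary factors of $f$ over $\oF(t)$ would have intersection number at least $m-O(h)$, all of it over $S$. So the curve $f=0$ is geometrically irreducible. Its normalization $C$ has degree $k$ over $\bP^1$ and genus $g=(k-1)m+O(h)$.

The pullback of $Y$ to $C$ is a conic bundle, regular away from $S$. There it has $5m+O(h)$ singular fibers, and $\beta$ selects a component of each. The generic fiber is everywhere locally soluble, hence soluble. Contract the components not selected by $\beta$, and at $S$ use the model given by projection from a bounded local point. We obtain a ruled surface $\bP(V)$ over $C$. The fiber of $\tilde\cR$ over $(f,\beta)$ is the variety $\hat P$ of Section~\ref{sect:ruled}. Its $\cO_v$-points are the vectors of norm one over the sections that avoid the images of the contracted components.

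A section $L$ of $\bP(V)$ over $\oF$ gives a point of $\cR(\oF(t))$ that is integral outside $S$ and bounded at $S$. Its degree with respect to $-K_{\cR/P^\circ}$ is at most $\delta(L)-g+O(h)$, with equality if it avoids the contracted components. By Proposition~\ref{prop:link}(3) it lies in $U$, so some coordinate of $x$ does not vanish on it. The coordinates extend to sections of $H$ on $\cR$, so its $H$-degree is at least $-O(h)$. Now \eqref{eq:canonical} gives
$$s(V)\ge g-3m/2-O(h)\ge0.95g.$$
The same formula shows that the boxes supporting $\Phi^{d'}$ have
$$\delta=g+(d-3m)/2+O(h)\in[1.95g,2g].$$
So Proposition~\ref{prop:ruled} applies. The same is true over every finite extension of $\bF_q$.

\subsection*{First evaluation}
We claim that
\begin{equation}\label{eq:first}
\Sigma=q^{2k+7}\fS+O(q^{O(h)-j/3}).
\end{equation}
Let $\Omega$ be the set of points of $\tilde\cR(\cO_S)$ that lie in the support of the test function at $S$ and have $f$ good everywhere outside $S$. We apply Lemma~\ref{lemm:sieve} to $\Omega$, with $N=q^{n_0+O(h)}$. The weight is the $S$-part of $\Phi^d+\Phi^{d+2}$, rescaled to be at most one. The probability space at $v$ is the part of $\tilde\cR(\cO_v)$ where $f$ is good. A point is bad if its reduction is not in $\tilde U$, and $\psi_v=\Phi_v-1$.

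The pairs $(f,\beta)$ lie in a linear space of dimension $(k+1)m+O(h)$, whose coordinates have degree at least $m/2-O(h)$. Their values at $i\le j$ points are therefore independent. By Proposition~\ref{prop:ruled}(1), prescribing $z$ over these points lowers the dimension bound by a further $ki$. Since $\cR\setminus U$ has codimension two, $(*)$ holds.

It remains to check (a). Fix a reduced $\fa$ of degree at most $j$. On each fiber over $\cB$, the summand is a combination of boxes whose modulus on $C$ has degree at most $2kj+5m+O(h)\le g/100$. The boxes occur in pairs differing by $t\in\bG_m(K_\infty)$, with equal weighted volumes. By \eqref{eq:box}, the sum before rescaling is
\begin{equation}\label{eq:fsum}
q^{k+1}\sum_{(f,\beta)}I(f,\beta)\prod_{v\notin S,\ v\nmid\fa}\tau_v(f)+O(q^{O(h)-g/25}).
\end{equation}
Here $I$ is the fiber integral, at $S$ and at $\fa$, of the term with $d'=d$. It depends only on $(f,\beta)$ modulo a divisor of degree $2j+O(h)$. We have $\tau_v(f)=0$ if $f$ is not good at $v$, and otherwise
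$$\tau_v(f)=(1-q_v^{-1})\prod_{p|v,\ \Delta(p)\ne0}(1+q_p^{-1}),$$
where $p$ runs over points of the curve $f=0$.

Apply Lemma~\ref{lemm:sieve} to the sum in \eqref{eq:fsum}, with $\psi_v=\tau_v-1$ and with $6j$ in place of $j$. Its hypotheses hold for the following reasons.
\begin{itemize}
\item Condition (a) holds exactly, because $14j+O(h)<m/2$. Property $(*)$ holds for the same reason.
\item If $\Delta(\lambda)\ne0$ in $\bF_v$, then $f(\lambda)$ is uniformly distributed. So the mean number of roots in $\bF_v$ is $1+O(q_v^{-1})$, and $\bE\psi_v\ll q_v^{-2}$.
\item The $f$ that are reducible over $\oF(t)$ form a set of dimension at most $km+O(h)$, and each has $\ll q^{O(h)}$ lifts $\beta$. We count these among the exceptions in (c).
\item For any other $f$ with finitely many bad places, $P_y(u)$ is the numerator of the zeta function of $C$ evaluated at $u/q$, times the bad factors, times an Euler product that is bounded for $|u|\le q^{1/3}$. So (c) follows from the Riemann hypothesis for $C$.
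\end{itemize}
The $\cO_S$-points of $\cB$ have density $q^{k+6}$. By Fubini's theorem, \eqref{eq:fsum} is therefore $q^{2k+7}$ times the corresponding adelic integral on $\tilde\cR$, up to $O(q^{O(h)-2j})$. This is condition (a) for $\Omega$, and \eqref{eq:first} follows.

\subsection*{Second evaluation}
We first bound the terms of $\Sigma$ with $x$ unbalanced. Each $w\in W(K)$ lies under $\ll q^{O(h)}$ terms. For such a $w$ the sequence
$$0\ra\nu_*N_L\ra T_{W,w}\ra f^*T_{\bP^k}\ra0$$
is exact up to modifications of degree $O(h)$. The summands of the last bundle have degree at least $m-O(h)$. So the summands of $T_{W,w}$ have degree at least $\gamma/200$, unless $H^1(N_L(-\fb))\ne0$ for $\fb=\lceil\gamma/150\rceil\nu^*\infty$. By Proposition~\ref{prop:ruled}(2), the latter happens for $\ll q^{0.72g}$ sections in each fiber, whereas $\delta-g\ge0.95g$. Proposition~\ref{prop:balanced}(2) handles the other $w$. Thus the unbalanced $x$ contribute $\ll q^{O(h)-\gamma/500}$ to $\Sigma$.

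Now fix $y\in\cT_{d'}(\bF_q)$ over a balanced $x$. The relevant $\varphi$ are sections of a bundle whose summands have degree at least
$$(m-m^+)/2-O(h)\ge\gamma/200-O(h).$$
This exceeds $2j+O(h)$. So the one-jets of $\varphi$ at $j$ points are independent of each other and of the conditions at $S$. Lemma~\ref{lemm:sieve} applies with $\psi_v=\Phi_v-1$, which has mean zero. It gives
$$\sum_\varphi\Phi^{d'}(y,\varphi)=q^{2k-1-d'}\left(1+O(q^{O(h)-j/3})\right).$$
Sum over $y$, restore the unbalanced points using Proposition~\ref{prop:balanced}(1), and compare with \eqref{eq:first}. Since $d\ge Ah$, the factors $q^{O(h)}$ are absorbed. This proves Proposition~\ref{prop:count}.\qed

\section{Sections over the ground field}\label{sect:descent}

Let $X$ be as in Theorem~\ref{theo:main}, with $x_*\in X(K)$. Choose $\cT$ by Lemma~\ref{lemm:model}, and choose the sets $B_v$. Put
$$Z_d=(\cT_d\times\bA^2)\sqcup\cT_{d+2}.$$
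This is an $\bF_q$-variety, defined without any base point. By \eqref{eq:ball}, the conclusion of Proposition~\ref{prop:count} over $\bF_{q^r}$ reads
\begin{equation}\label{eq:allr}
q^{-re}\,\#Z_d(\bF_{q^r})=G(r)+O(q^{-r\kappa d}).
\end{equation}
Here $e$ is an integer independent of $r$, and
$$G(r)=\prod_{v\in S}(1-q_v^{-1})\prod_{v\notin S}q_v^{-8}\,\#\cT(\bF_v),$$
the products being taken over places of $\bF_{q^r}(t)$.

\begin{lemm}\label{lemm:euler}
For $q>A$ we have $G(r)=\prod_{i\ge1}\prod_\alpha(1-\alpha^r)^{\pm1}$. For each $i$ there are at most $A^ih$ numbers $\alpha$; they are independent of $r$ and satisfy $|\alpha|\le q^{-i/2}$.
\end{lemm}

\begin{proof}
The places of $S$ give the factors with $i=1$. Let $\rho$ be the Galois representation on the geometric Picard group of $X$, and put $u=q_v^{-1}$. By Lang's theorem $\#\cT(\bF_v)=\#X(\bF_v)\,\#\bT(\bF_v)$. So the factor at $v\notin S$ is
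$$\big(1+u\,\mathrm{tr}\,\rho(\mathrm{Fr}_v)+u^2\big)\det\big(1-u\rho(\mathrm{Fr}_v)\big).$$
This polynomial has coefficients in the representation ring of $W(D_5)$ and no linear term. Inductively, it factors as $\prod_{i\ge2}\det(1-u^i\rho_i(\mathrm{Fr}_v))^{-1}$ for virtual representations $\rho_i$. Taking logarithms shows that their characters, and hence their multiplicities, are bounded by $A^i$.

So the product over $v\notin S$ is a product of values $L^S(i,\rho_i)$ of Artin $L$-functions. The splitting field of $\rho$ has genus $O(h)$. Each $L$-function therefore involves at most $A^ih$ Frobenius eigenvalues, of absolute value at most $q$. Divide them by $q^i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}(1)]
Assume first that $q$ exceeds a large absolute constant $q_0$.

A polynomial vector of degree $2h$ has $10h+5$ coefficients, and $Q_0=Q_1=0$ imposes $10h+2$ homogeneous equations on them. So $X$ has a point of height at most $2h$ over some $\bF_{q^{r_0}}(t)$. Using it as $x_0$, we obtain \eqref{eq:allr} for some $d_0=O(h)$ and all large multiples $r$ of $r_0$. Since $G(r)\ra1$, the Lang--Weil estimates show that $Z_{d_0}$ has exactly one geometric component of maximal dimension. Being unique, this component is defined over $\bF_q$. It therefore has points over $\bF_{q^r}$ for all large $r$.

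For every large $r$ we now have a base point $x_0\in X(\bF_{q^r}(t))$ of height $O(h)$. The implied constant in Proposition~\ref{prop:count} is independent of $x_0$. Hence, for one fixed $d=O(h)$ with $d\ge h$, the estimate \eqref{eq:allr} holds for \emph{all} large $r$.

Expand the product of Lemma~\ref{lemm:euler} into monomials, giving weight $i$ to the $\alpha$ of index $i$. The number of monomials of weight $n$ is at most the coefficient of $u^n$ in $\prod_i(1-u^i)^{-A^ih}$. After enlarging $A$, this is at most $A^{n+h}$. Let $G_0(r)$ be the sum of the monomials of weight at most $2\kappa d$. It has at most $A^d$ terms, and
$$|G(r)-G_0(r)|\le A^dq^{-r\kappa d}\qquad(r\ge1).$$
By Lemma~\ref{lemm:betti}, we may write
$$q^{-re}\,\#Z_d(\bF_{q^r})-G_0(r)=\sum_in_i\alpha_i^r\qquad(r\ge1),$$
with distinct $\alpha_i$ and nonzero integers $n_i$ satisfying $\sum|n_i|\le A^d$. By \eqref{eq:allr}, the generating series of this sequence converges for $|u|<q^{\kappa d}$. So $|\alpha_i|\le q^{-\kappa d}$ for all $i$.

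Now put $r=1$. Lemma~\ref{lemm:euler} gives $G(1)\ge A^{-h}$, so
$$q^{-e}\,\#Z_d(\bF_q)\ge A^{-h}-2A^dq^{-\kappa d}>0$$
if $q_0$ is large enough. Thus $X$ has a $K$-point of height $O(h)$.

For arbitrary odd $q$, fix an odd $r$ with $3^r>q_0$. We have found a point of height $O(h)$ over $\bF_{q^r}(t)$. By the theorems of Amer--Brumer \cite{Brumer} and Springer, an intersection of two quadrics with a point over an extension of odd degree has a rational point.

This descent increases heights by at most a constant factor. To see this, consider the scheme of finite type over $\bZ[1/2]$ parametrizing a pair $(Q_0,Q_1)$, a monic polynomial of degree $r$, and a unimodular common zero of $Q_0,Q_1$ modulo that polynomial. Over each residue field the polynomial has an irreducible factor of odd degree, so the quadrics have a common rational zero. By noetherian induction, this scheme has a finite stratification such that, on each stratum, a common zero is given by fixed polynomials in the coordinates. Evaluating them at our data gives a $K$-point of height $O(h)$.
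\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}(2)]
Replace $h$ by $h+\deg\fa$, add the support of $\fa$ to $S$, and take $h_v\ge\mathrm{ord}_v\fa$. By (1) we have a base point $x_0\in X(K)$ of height $O(h)$. For $v\in S$ choose a bounded point of $\tilde U(K_v)$ over $x_*$ at which $\mathrm{disc}(f)\,\mathrm{Res}(f,\Delta)$ has valuation $O(h_v)$, as in Section~\ref{sect:count}. Let $(f_v,\beta_v,z_v)$ be its image in $\cR'$. Fix a place $v_0\notin S$ of degree $O(h)$.

By Riemann--Roch, choose first $\beta$ and then $f_1$, both of height $O(h)$ and integral outside $S\cup\{v_0\}$, so that $f=f_\beta+\Delta f_1$ satisfies the following:
\begin{itemize}
\item $(f,\beta)\equiv(f_v,\beta_v)\pmod{v^{Ah_v}}$ for $v\in S$;
\item $(\partial_\lambda f)(\theta)$ is a unit above every $v\notin S\cup\{v_0\}$ at which $\beta$ is not a unit;
\item after multiplication by an even power of a uniformizer at $v_0$, the form $f$ is integral and $(\partial_\lambda f)(\theta)$ is a unit there.
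\end{itemize}

Let $\lambda$ be a root of $f$ over a completion outside $S$. If $\Delta$ does not vanish at the reduction of $\lambda$, the conic $Y_\lambda$ has good reduction and is soluble. Otherwise, Hensel's lemma shows that $\lambda$ lies in a completion of $F$ and that $\lambda-\theta$ has the same valuation as $\Nm\,\beta$, modulo two. So either $\epsilon$ is a square there or this valuation is even. In both cases $Y_\lambda$ is soluble. At $S$ the conic is soluble by approximation.

Hence the conic over $K[\lambda]/(f)$ is soluble, and it has a parametrization of height $O(h)$. By Riemann--Roch it has a point $z$ of height $O(h)$ that approximates each $z_v$ to any prescribed order $O(h_v)$. Then $(f,z)\in U(K)$. Its image in $X$ has height $O(h)$ and is congruent to $x_*$ modulo $\fa$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{coro:main}]
The generic fiber $X$ has no line over $\oF(t)$. The quintic $\Delta$ is irreducible, so all Brauer classes on $X$ are constant \cite[Chapter 3]{Wittenberg}. The fibers of $\pi$ are geometrically integral. So $X$ has points of odd degree over every completion, and hence rational points there by Amer--Brumer and Springer. By Tian's theorem, $X(K)\ne\emptyset$. Also $h(\cX)>0$, since there are singular fibers.

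It remains to bound the equations of $X$. Write $\pi_*\omega_\pi^{-1}=\bigoplus\cO(-a_i)$, and let $\cO(-b_0)\oplus\cO(-b_1)$ be the bundle of defining quadrics. By adjunction and \cite[\S3]{HT14}, $\sum a_i=b_0+b_1=h(\cX)/2$. If $x_ix_l$ occurs in $Q_n$, then $b_n-a_i-a_l\ge0$.

The pair $(Q_0,Q_1)$ is stable for $\mathrm{SL}_2\times\mathrm{SL}_5$, because smooth pairs have nonzero discriminant and finite stabilizers. Only finitely many sets of monomials are possible. So the Hilbert--Mumford criterion bounds the traceless part of $(a_i,b_n)$ by $O(h(\cX))$. Thus all $a_i$ and $b_n$ are $O(h(\cX))$. The coefficients of $X$ therefore have degree $O(h(\cX))$, and the anticanonical and naive heights differ by $O(h(\cX))$. Apply Theorem~\ref{theo:main}.
\end{proof}

If $X$ contains a line over $K$, part (1) of Theorem~\ref{theo:main} is elementary. Our argument does not cover the surfaces that acquire a line only after an extension of constants, because the bound on $s(V)$ can fail for them.

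\begin{ques}
Does Theorem~\ref{theo:main} hold for these surfaces? Over the function field of an arbitrary curve, is there a bound linear in the height and the genus, with an absolute constant?
\end{ques}

\end{document}
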